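\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\begin{document}
\begin{center}
\begin{large}
{\bf Variational Characterization of the Speed of Fronts\\ in Shear Flows and Periodic Media}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the integral variational principle of Benguria and Depassier to monostable fronts in shear flows and periodic media of any dimension, with nonlinear diffusion and convection. Each trial function gives a lower bound on the minimal speed. The supremum of these bounds is the exact speed, for pushed and pulled fronts alike, if the reaction is concave in the Kirchhoff variable. It is also exact for non-concave reactions in thin cylinders. A counterexample shows that equality can fail without such hypotheses.
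\end{abstract}

\section{Introduction}

The speed at which a stable state invades an unstable one is often not determined by linearization. For $u_t=u_{xx}+f(u)$, with $f(0)=f(1)=0$, $f'(0)>0$ and $f>0$ in $(0,1)$, the selected speed is the least speed $c^*$ of a monotonic front \cite{AW}. It may equal the linear value $2\sqrt{f'(0)}$ (pulled fronts) or exceed it (pushed fronts). Benguria and Depassier \cite{BD} proved that
\begin{equation}\label{bd}
c^*=\max\Big\{2\sqrt{f'(0)},\ \sup_g\ 2\,\frac{\int_0^1\sqrt{fgh}\,du}{\int_0^1g\,du}\Big\},
\end{equation}
where $g>0$ and $h=-g'>0$. Principles of this kind have since been found for bistable reactions \cite{BD96}, density dependent diffusion \cite{BD95} and convection \cite{BDM}. They were recently recast as optimal control problems, which also yields bounds for some systems \cite{CFB}. All these results concern planar fronts in homogeneous media, for which there is a phase space.

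In shear flows and periodic media \cite{BN92,BH} three kinds of formula are known. Eigenvalue formulas \cite{GF,BHN} give the linear speed, and so miss pushed fronts. Min--max formulas \cite{Ha,HPS,ES} extend that of Hadeler and Rothe \cite{HR}, and involve a pointwise extremum of second derivatives of the trial function. Weighted energy principles \cite{LMN,MN} are of integral type, but need a gradient structure in the moving frame, which is lost under shear or periodicity along the direction of propagation. Integral estimates for shear flows \cite{CKOR,KR} give lower bounds, but not the exact speed. For degenerate diffusion, periodic fronts have been constructed in one dimension \cite{Lou}.

Here we obtain an exact integral principle that requires no phase space, gradient structure or linear determinacy. We consider
\begin{equation}\label{pde}
\partial_t\beta(x,v)+\partial_yB(x,v)=\Delta v+F(x,v),\qquad (x,y)\in\mathbb R^n\times\mathbb R,\quad n\ge0,
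\end{equation}
where the coefficients are defined on $Q=T\times[0,1]$, $T=\mathbb R^n/\ell\mathbb Z^n$, and
$$
\beta(x,0)=B(x,0)=F(x,0)=F(x,1)=0,\qquad \beta_v>0,\qquad F>0\ \text{ for }0<v<1 .
$$
Thus $u=\beta$ is a density, $v$ is its Kirchhoff variable, and $B=\alpha(x)\beta$ describes a shear flow. We assume that either $\beta,B,F$ are smooth on $Q$, or we are in the porous medium case:
\begin{itemize}
\item[(P)] $B=0$, $\beta=v^{1/m}$ with $m>1$, and $F\le Kv^{1/m}$ is continuous on $Q$ and smooth in $x$ for each $v$.
\end{itemize}

Let $\nu=(e,a)\in\mathbb R^n\times[0,1]$ be a unit vector. Setting $v=V(z,x)$ with $z=e\cdot x+ay-ct$ gives
\begin{equation}\label{tw}
\A V+\partial_z[\gamma(x,V)]+F(x,V)=0,\qquad \gamma=c\beta-aB,
\end{equation}
where $D=\nabla_x+e\,\partial_z$ and $\A=D\cdot D+a^2\partial_z^2=\Delta_x+2e\cdot\nabla_x\partial_z+\partial_z^2$. A {\it front} is a weak solution $V\in H^1_{loc}(\mathbb R\times T)$ that is nonincreasing in $z$, with $V(-\infty,x)=1$ and $V(\infty,x)=0$. Let $c^*(\nu)$ be the infimum of the speeds of fronts. The case $a=1$ is that of a cylinder with cross-section $T$. The case $a=0$ is that of pulsating fronts in a periodic medium.

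We write $\av{\cdot}$ for the mean over $T$, and $\iint$ for $\int_0^1\av{\cdot}\,dv$. For functions on $Q$, the operators $\nabla$ and $\dv$ act on $x$ at fixed $v$. Let $\mathcal D$ be the set of pairs $g\in C^1(Q)$, $\psi\in C^1(Q;\mathbb R^n)$ such that, for $0<v<1$,
$$
g>0,\qquad h\equiv-g_v>0,\qquad R\equiv4h\,(gF+\dv\psi)-|\nabla g-\psi_v|^2\ge0 .
$$
Define
$$
I(g,\psi)=\frac{\iint\big(e\cdot\psi_v+a\sqrt R+aB_v\,g\big)}{\iint\beta_v\,g},\qquad J(\nu)=\sup_{\mathcal D}I .
$$

\begin{Theorem}[Variational Characterization of $c^*$]
$J(\nu)$ is finite, and every front has speed $c\ge J(\nu)$. A front with speed $J(\nu)$ exists, so that
$$
c^*(\nu)=J(\nu),
$$
in each of the following cases.
\begin{itemize}
\item[(i)] $F$ is concave in $v$.
\item[(ii)] The coefficients are smooth, $\nu=(0,1)$, and either $n=0$, or $F\ge\delta v(1-v)$ with $\delta>0$ and $\ell\le\ell_0$. Here $\ell_0>0$ depends only on $n$, $\delta$, $\min\beta_v$ and bounds on the first two $v$-derivatives of $\beta,B,F$.
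\end{itemize}
\end{Theorem}

For $n=0$, $\beta=v$ and $B=0$, $I$ is the functional in (\ref{bd}), and (ii) allows any smooth monostable $f$. Since $\beta$ and $B$ are nonlinear, the concavity in (i) does not make the front pulled (see Section 4). Case (i) includes $u_t=\Delta u^m+r(x)u(1-u)$ for $1\le m\le3$ and any smooth periodic $r>0$, because $v^{1/m}-v^{2/m}$ is then concave on $[0,1]$.

\begin{Theorem}
There are smooth $B$ and $F$, with $n=1$, $\beta=v$ and $\nu=(0,1)$, for which $J\le0<c^*$.
\end{Theorem}

The multiplier $g$ is taken from \cite{BD}. The field $\psi$ acts as a calibration, in the sense of the duality theory for scalar nonconvex problems \cite{ABD,BF}. Building the optimal weight from an adjoint eigenfunction goes back to \cite{DV}. The new points are that the adjoint mode of the front is monotonic, and that it then determines a calibration explicitly.

Theorem 1 is proved in Section 2 and Theorem 2 in Section 3. Section 4 contains examples.

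\section{Proof of the Variational Characterization}

We first prove the lower bound, and then construct a front with speed $J$. Standard linear elliptic estimates \cite{GT} are used freely.

\subsection{The lower bound}

We have $F\le Kv^s$, with $s=1$ in the smooth case and $s=1/m$ in case (P). Since $\av{\nabla g}=0$ and $\av{\dv\psi}=0$, both $|\iint\psi_v|$ and $\iint\sqrt R$ are at most
$$
2\iint\sqrt{h(gF+\dv\psi)}\le2\int_0^1\!\sqrt{Kv^s\av h\av g}\,dv\le\sqrt K\iint(sv^{s-1}+1)g\le C\iint\beta_vg .
$$
Taking $g=g(v)$ and $\psi=0$ gives $J\ge-\max|B_v/\beta_v|$. Hence $J$ is bounded independently of $\ell$, and is Lipschitz continuous in $\nu$. Moreover $J>0$ if $aB=0$: take $g=2-v$ and $\psi_v=e\,(g\min_xF)^{1/2}$.

Let $V$ solve (\ref{tw}) and let $(g,\psi)\in\mathcal D$, evaluated at $(x,V)$. Put $G=\int_0^vg$ and $\Gamma=\int_0^v\gamma_vg$. Test (\ref{tw}) with $\chi(z)g$, and use $D\cdot[\psi(x,V)]=\dv\psi+\psi_v\cdot DV$. This gives, in the sense of distributions,
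\begin{equation}\label{id}
\frac d{dz}\av{g\,(V_z+e\cdot\nabla_xV)+\Gamma-e\cdot\psi}=-\av W,
\end{equation}
where
$$
W=h|DV|^2-(\nabla g-\psi_v)\cdot DV+gF+\dv\psi+a^2hV_z^2 .
$$
The convective term is handled by writing $\Gamma=\gamma g+\int_0^v\gamma h$, so (\ref{id}) holds in case (P) too. Completing the square gives
\begin{equation}\label{sq}
W\ge\frac R{4h}+a^2hV_z^2\ge a\sqrt R\,|V_z| .
\end{equation}
The inequality between the outer terms extends to $v=0,1$ by continuity.

Now let $V$ be a front. We have
$$
\av{g\,(V_z+e\cdot\nabla_xV)}=\frac d{dz}\av{G(x,V)}-\av{e\cdot(\nabla G)(x,V)} .
$$
The integral of this expression over $[r,r+1]$ tends to zero as $r\to\pm\infty$, because $V$ tends to a constant. Test (\ref{id}) with a cutoff that equals $1$ on $[-r,r]$ and has linear ramps of unit length, and let $r\to\infty$. By (\ref{sq}),
$$
\iint(\gamma_vg-e\cdot\psi_v)\ge a\iint\sqrt R,
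$$
which is $c\ge I(g,\psi)$.

\medskip\noindent
{\bf Note:} If the coefficients are smooth and $a>0$, fronts are smooth and $0<V<1$. The same proof then applies to $\psi=0$ and $g\in C^1(T\times(0,1))$ with $g,h>0$ and $R\ge0$, provided $g+|\nabla g|$ is bounded by an integrable function of $v$.

\subsection{Trial functions from a finite cylinder}

In this subsection the coefficients are smooth and $a>0$, so $\A$ is uniformly elliptic. For $L\ge4$ and $0\le\theta<1$, we solve (\ref{tw}) in $\Omega=(-L,L)\times T$ with
\begin{equation}\label{bc}
V(-L,x)=1,\qquad V(L,x)=\theta .
\end{equation}

\begin{Lemma}
This problem has a unique solution with values in $[0,1]$. It is smooth, nonincreasing in $z$ and continuous in $\theta$, and $\theta<V<1$ in $\Omega$. If $\theta=0$, then $p\equiv-V_z>0$ on $\overline\Omega$.
\end{Lemma}

\noindent{\it Proof.} Take $k\ge\max|F_v|$. For continuous $w$ with $0\le w\le1$, the solution of $\A V+\gamma_v(x,w)V_z-kV=-kw-F(x,w)$ and (\ref{bc}) lies in $[0,1]$. Schauder's theorem gives a fixed point, which is smooth. The strong maximum principle gives $\theta<V<1$.

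We use the sliding method \cite{BN91}. For two solutions, $V_1(z,x)>V_2(z+\tau,x)$ on the common domain if $\tau$ is close to $2L$. As $\tau$ decreases, a first contact with $\tau>0$ cannot occur at the ends. The strong maximum principle excludes it in the interior. This gives uniqueness and monotonicity, and continuity in $\theta$ follows by compactness. Finally, $p>0$ at the ends by Hopf's lemma, and in $\Omega$ by the strong maximum principle for the differentiated equation. \hfill$\square$

\medskip
In the next three lemmas $\theta=0$, and the coefficients are evaluated at $(x,V)$.

\begin{Lemma}
There is a smooth $\phi>0$ on $\overline\Omega$ such that
\begin{equation}\label{adj}
\A\phi-\gamma_v\phi_z+F_v\phi=0,\qquad\phi_z(\pm L,x)=0 .
\end{equation}
For every $z$ it satisfies
\begin{equation}\label{flux}
\av{p\,\phi_z}=\av{\phi\,(\Delta_xV+F)} .
\end{equation}
\end{Lemma}

\noindent{\it Proof.} By the Krein--Rutman theorem there is $\phi>0$ solving (\ref{adj}) with right side $\mu\phi$, for some real $\mu$. Equation (\ref{tw}) and its $z$-derivative read
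$$
p_z+2e\cdot\nabla_xp+\gamma_vp=\Delta_xV+F,\qquad \A p+\partial_z(\gamma_vp)+F_vp=0 .
$$
Integrating by parts in $x$, we find
$$
\frac d{dz}\av{p\phi_z-\phi(p_z+2e\cdot\nabla_xp+\gamma_vp)}=\mu\av{p\phi} .
$$
The mean on the left vanishes at $z=\pm L$, where $\phi_z=\Delta_xV=F=0$. Hence $\mu=0$, and (\ref{flux}) follows. \hfill$\square$

\begin{Lemma}
In case (i), and in case (ii) with $J\le c\le J+1$, we have $\phi_z>0$ in $\Omega$.
\end{Lemma}

\noindent{\it Proof.} The function $\eta=\phi_z$ vanishes at $z=\pm L$ and solves
\begin{equation}\label{eta}
\mathcal M\eta\equiv\A\eta-\partial_z(\gamma_v\eta)+F_v\eta=F_{vv}\,p\,\phi .
\end{equation}

{\it Case (i).} The front itself is a supersolution for the adjoint of $\mathcal M$:
$$
\mathcal M^*V=\A V+\gamma_vV_z+F_vV=F_vV-F\le0 .
$$
Let $\xi>0$ be the principal Dirichlet eigenfunction, $\mathcal M\xi=-\lambda\xi$. Green's formula and Hopf's lemma give
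$$
-\lambda\int_{-L}^L\av{V\xi}\,dz=\int_{-L}^L\av{\xi\,\mathcal M^*V}\,dz-\av{\xi_z(-L,\cdot)}<0 .
$$
Thus $\lambda>0$, so the maximum principle holds for $\mathcal M$ \cite{BNV}. The right side of (\ref{eta}) is nonpositive and not identically zero. Hence $\eta>0$.

{\it Case (ii).} If $n=0$, (\ref{flux}) reads $p\eta=\phi F>0$. Otherwise let $\ell\le1$, and extend all functions periodically in $x$. The constants $C$ below are independent of $\ell$ and $L$. Fix $z_0\in(-L,L)$, and put $d=\min\{1,L-|z_0|\}$ and $S_r=\Omega\cap\{|z-z_0|<r\}$.

Each of $U=V$ and $U=1-V$ is a positive solution of a linear equation with bounded coefficients. It is monotonic in $z$, and equals $0$ on one end and $1$ on the other. Harnack's inequality therefore gives $\sup_{S_2}U\le CU(z_0,x)/d$ for every $x$. Here we use Hopf's barrier and monotonicity near the end where $U=0$, and the gradient estimate near the other end. By the $W^{2,q}$ estimates, the same bound holds for $\|U\|_{C^{1,1/2}(S_1)}$. If $d<1$, we integrate $U_z(\cdot,x)-U_z(\cdot,x')$ from the nearest end, where $U$ is constant. If $d=1$, we use the bound on $\nabla_xU$. With $\omega=\min_xV(1-V)$, we obtain at $z_0$
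$$
p\le C\omega/d,\qquad\osc_xV\le C\ell^{1/2}\omega .
$$

Let $\phi_0=\min_x\phi(z_0,x)$. Even reflection at the ends and Harnack's inequality give $\|\phi\|_{C^1(S_2)}\le C\phi_0$. Since $p\le C$, (\ref{eta}) gives $\|\eta\|_{C^{1,1/2}(S_1)}\le C\phi_0$. Arguing as for $U$, and using (\ref{adj}), we get at $z_0$
$$
\osc_x\eta\le C\ell^{1/2}d\,\phi_0,\qquad|\Delta_x\phi|\le C\phi_0 .
$$
Now (\ref{flux}) yields
$$
\av{p\eta}=\av{\phi F}+\av{(V-\av V)\Delta_x\phi}\ge(\delta-C\ell^{1/2})\,\omega\phi_0 .
$$
For small $\ell$ this gives $\max_x\eta\ge d\phi_0/C$, which exceeds $\osc_x\eta$. Hence $\eta>0$. \hfill$\square$

\begin{Lemma}
If $\phi_z>0$ in $\Omega$, there is $(g,\psi)\in\mathcal D$ with $g(x,V)=\phi$ and
\begin{equation}\label{gap}
\big(I(g,\psi)-c\big)\iint\beta_vg=\av{\phi p}\big|_{z=L}-\av{\phi p}\big|_{z=-L}.
\end{equation}
\end{Lemma}

\noindent{\it Proof.} The map $(z,x)\mapsto(x,V)$ is a diffeomorphism of $\overline\Omega$ onto $Q$, and we use it to identify functions on the two sets. Let $g=\phi$. Then $h=\phi_z/p$ and $\nabla g=D\phi+hDV$. Put
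$$
\Sigma=\nabla g-2hDV=D\phi-hDV,\qquad P=h(|DV|^2+a^2p^2)-gF,\qquad\psi=\int_0^v\Sigma\,dv .
$$
We claim that $\dv\psi=P$. Both sides vanish at $v=0$, where $h=F=0$, so it suffices to show that $\dv\Sigma=P_v$. The chain rule gives
$$
pP_v=-\partial_zP,\qquad p\dv\Sigma=D\cdot(p\Sigma)+\partial_z(\Sigma\cdot DV).
$$
Therefore
\begin{align*}
p(\dv\Sigma-P_v)&=D\cdot(pD\phi-\phi_zDV)+\partial_z(D\phi\cdot DV+a^2p\phi_z-\phi F)\\
&=p(\A\phi+F_v\phi)-\phi_z(\A V+F).
\end{align*}
Both terms equal $\gamma_vp\phi_z$, by (\ref{adj}) and (\ref{tw}). This proves the claim.

It follows that $R=4a^2h^2p^2\ge0$ and $W=2a^2hp^2=a\sqrt R\,p$. Thus $(g,\psi)\in\mathcal D$, and equality holds in (\ref{sq}). Integrating (\ref{id}) from $-L$ to $L$ gives (\ref{gap}). \hfill$\square$

\subsection{A front with speed $J$}

Let $a>0$ and $J<c\le J+1$, and suppose first that the coefficients are smooth. We have $I\le J$ and $\phi(-L,x)=g(x,1)\le g(x,v)$. Hence (\ref{gap}) implies, for $\theta=0$,
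\begin{equation}\label{stuck}
\max_xp(-L,x)\ge\kappa>0,
\end{equation}
where $\kappa=(c-J)\min\beta_v$ does not depend on $L$.

In case (P), with $F$ concave, we regularize. Replace $F$ by its Bernstein polynomial $F_j$ in $v$, of degree $j\ge2$. It is smooth, concave, positive for $0<v<1$ and at most $F$, and $F_j\to F$ uniformly. A pair admissible for $F_j$ is admissible for $F$, with a larger $R$. Replace $\beta$ by $\beta_k=(v+1/k)^{1/m}-k^{-1/m}$.

We show that (\ref{stuck}) still holds for $k\ge k(L,j)$, with $\kappa$ independent of $L$ and $k$. Let $K_j=\max|\partial_vF_j|$. Choose $v_0\in(0,1/2)$ with $c\beta'(2v_0)\ge4LK_j$, which is possible because $c>J>0$, and let $k\ge1/v_0$. Integrating (\ref{adj}) over $\Omega$ and using $\phi_z>0$ gives
$$
c\beta'(2v_0)\av{g(\cdot,0)-g(\cdot,v_0)}\le\int_{-L}^L\av{c\beta_k'\phi_z}\,dz=\int_{-L}^L\av{\phi\,\partial_vF_j}\,dz\le2LK_j\av{g(\cdot,0)} .
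$$
So $\av{g(\cdot,0)}\le2\av{g(\cdot,v_0)}\le(2/v_0)\iint g$, and
$$
0\le\iint(\beta'-\beta_k')g\le2k^{-1/m}v_0^{-1}\iint g .
$$
The numerator of the regularized functional is at most $J\iint\beta'g$, and $\beta_k'\ge\beta'(2)$. For large $k$ this functional is therefore at most $(c+J)/2$. Then (\ref{gap}) gives (\ref{stuck}) with $\kappa=(c-J)\beta'(2)/2$. From now on, in case (P), we take $k\ge\max\{L,k(L,j)\}$.

We will use the following observation twice. If $V$ is a monotonic solution of (\ref{tw}) with values in $[0,1]$, its limits $V_\pm$ as $z\to\pm\infty$ solve $\Delta_xV_\pm+F(x,V_\pm)=0$ on $T$. Integrating shows that $F(x,V_\pm)=0$. Thus each limit is the constant $0$ or the constant $1$.

We claim that $\int_0^1\av V\,dz<1/2$ for $\theta=0$ and all large $L$. Suppose this fails along a sequence $L\to\infty$. Since $\gamma$ and $F$ are bounded, the translates $V(z-L,x)$ are uniformly H\"older continuous on compact subsets of $[0,\infty)\times T$. A subsequence converges to a monotonic solution whose mean is everywhere at least $1/2$. By the observation, this solution is identically $1$. Near the left end, $1-V$ then tends to zero uniformly and solves a linear equation with bounded coefficients. Its gradient tends to zero there, which contradicts (\ref{stuck}).

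For $\theta=1/2$ the integral exceeds $1/2$. By Lemma 1, for all large $L$ there is $\theta$ such that
\begin{equation}\label{norm}
\int_0^1\av V\,dz=\frac12 .
\end{equation}

Now let $\nu$ be any direction allowed in the theorem. Choose $\nu_j\to\nu$ with $a_j>0$, taking $\nu_j=\nu$ if $a>0$. Put $c_j=J(\nu_j)+1/j$, so that $c_j\to J(\nu)$. Let $V_j$ be the corresponding solutions satisfying (\ref{norm}), with $L_j\to\infty$, and with $F_j$ and $\beta_{k_j}$ in case (P).

We drop the index $j$ and let $\chi(z)$ be a cutoff. Testing (\ref{tw}) with $\chi^2V$, and using $\int|V_z|\,dz\le1$, bounds $E=|DV|^2+a^2V_z^2$ in $L^1_{loc}$. If the limiting direction has $a>0$, this is a bound in $H^1_{loc}$. If it has $a=0$, then $J(\nu)>0$, so $\gamma_v$ is bounded below by a positive constant for large $j$. Testing with $\chi^2V_z$ gives
$$
\int\chi^2\gamma_vV_z^2=-\int\chi^2FV_z+\int\chi\chi'\big(2V_z(e\cdot DV+a^2V_z)-E\big).
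$$
By Young's inequality $V_z$ is bounded in $L^2_{loc}$, and so is $\nabla_xV=DV-eV_z$.

In both cases a subsequence converges, weakly in $H^1_{loc}$ and almost everywhere, to a monotonic solution of (\ref{tw}) with $c=J(\nu)$ that satisfies (\ref{norm}). By the observation, its limits are $1$ at $-\infty$ and $0$ at $+\infty$. This proves Theorem 1.

\section{A Counterexample}

We prove Theorem 2 by building a subsolution of positive speed, and then choosing $B$ and $F$ so that $I\le0$ on $\mathcal D$. Let $\ell=2\pi$ and $v_j=(j+2)/16$ for $j=1,2,3$. Choose the following smooth functions:
\begin{itemize}
\item $S(x,v)$, supported in $1/8<v<3/8$, with $S_{xx}(x,v_j)=\cos(x-2\pi j/3)$;
\item $\chi_j(x)\ge0$, supported where this cosine exceeds $1/4$, such that the sets $\{\chi_j=1\}$ cover $T$;
\item $\Theta$ nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, with $\Theta'(0)>0$;
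\item $\zeta(v)$ on $[0,3/4)$, with $-\zeta'>0$ equal to $(v+\epsilon/20)^{-1}$ on $[0,1/2]$ and to $(3/4-v)^{-1}$ near $3/4$.
\end{itemize}
For small positive $\epsilon,\sigma,\tau$ put
$$
Z=\zeta+\epsilon S_v-\sigma\sum_j\chi_j(x)\,\Theta\Big(\frac{v-v_j}\tau\Big),\qquad w=-Z_v>0,
$$
$$
E=\frac{1+Z_x^2}w+\int_0^vZ_{xx}\,dv-\frac\epsilon{20}.
$$
The function $E$ is smooth up to $v=3/4$, and we extend it smoothly to $Q$.

For $v\le1/8$ we have $E=v$. On the strips $x\in\operatorname{supp}\chi_j$, $|v-v_j|\le\tau$, we have $E\ge\epsilon/5-\epsilon/20-O(\sigma)$ once $\tau$ is small. Elsewhere in $v\le1/2$ we have $E\ge v-O(\epsilon+\sigma)$. Fix $\epsilon$ and then $\sigma$ small, and put $\kappa=\epsilon/30$. Then $E\ge3\kappa v$ for $v\le1/2$ and all small $\tau$.

Let $p_1=\kappa v(1-v)$. Fix $\tau$ so small that $wp_1>1$ at $(x,v_j)$ whenever $\chi_j(x)=1$. There is then a smooth $b\ge0$, supported in $\{wp_1>1,\ 0<v<1/2\}$, with $b(x,\cdot)\not\equiv0$ for every $x$. Define
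$$
F=\kappa p_1+Mb,\qquad B=\kappa v-E-M\int_0^vbw\,dv .
$$
The function
$$
H\equiv p_1+\int_0^v\frac F{p_1}\,dv+B=p_1+2\kappa v-E-M\int_0^vb\Big(w-\frac1{p_1}\Big)dv
$$
is nonpositive for $v\le1/2$. It is also nonpositive for $v\ge1/2$ if $M$ is large. For any pair in $\mathcal D$ we have $\sqrt R\le hp_1+(gF+\psi_x)/p_1$. Averaging in $x$ and integrating by parts in $v$ gives
$$
\iint(\sqrt R+B_vg)\le\iint gH_v=\iint hH+\av{gH}\big|_{v=1}\le0 .
$$
Hence $J\le0$.

Define $V_0$ for $z\le\zeta(0)$ by $Z(x,V_0)=z$. It vanishes at $z=\zeta(0)$ and stays below $3/4$. For $c\le\kappa$ the chain rule gives
$$
w\,(\A V_0+\gamma_v\partial_zV_0+F)=E_v+Fw-c+B_v=\kappa-c+\kappa p_1w>0
$$
wherever $V_0>0$. Suppose a front with speed $c\le\kappa$ exists. It is smooth and positive, so it lies above $V_0$ translated far to the left. Slide $V_0$ to the right until the first contact. This occurs at a finite interior point, where it contradicts the strict inequality above. Hence $c^*\ge\kappa$, and Theorem 2 is proved.

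\section{Examples}

Throughout this section $\nu=(0,1)$.

\medskip\noindent
{\it A curved pushed front.} Let $\zeta(x)$ be any smooth periodic function, and let $q=1+|\nabla\zeta|^2$, $0<\lambda<1$ and $c_0\in\mathbb R$. Consider
$$
v_t+(\alpha+2qv)v_y=\Delta v+\lambda q\,v(1-v),\qquad\alpha=c_0-\Delta\zeta-(1+\lambda)q .
$$
Substitution shows that $V=(1+e^{z-\zeta})^{-1}$ is a front with speed $c_0$. Using the Note of Section 2.1, take
$$
g=e^{2\lambda\zeta}\Big(\frac{1-v}v\Big)^\lambda,\qquad\psi=0 .
$$
Then $R=4\lambda^2g^2$, and the mean of $v$ with weight $g$ is $(1-\lambda)/2$. Hence
$$
I=c_0-\frac{\av{e^{2\lambda\zeta}(\Delta\zeta+2\lambda|\nabla\zeta|^2)}}{\av{e^{2\lambda\zeta}}}=c_0,
$$
and $c^*=c_0$ exactly.

This front is pushed. The principal eigenvalue of $\Delta+\mu^2-(c_0-\alpha)\mu+\lambda q$ is strictly convex in $\mu$. It vanishes at $\mu=\lambda$ and $\mu=1$, with eigenfunction $e^{\mu\zeta}$. It is therefore negative in between, so the linear speed is less than $c_0$.

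\medskip\noindent
{\it The cubic reaction in a shear flow.} Consider $v_t+\alpha(x)v_y=\Delta v+f(v)$, with $f=v(1-v)(1+bv)$ and $b>2$. For $\alpha=0$, the optimal function in \cite{BD} is $g_0=(1-v)^{2+2/b}v^{-2/b}$, and it gives the speed $c_0=\sqrt{b/2}+\sqrt{2/b}$. It satisfies $4h_0f/g_0=(8/b)(1+bv)^2\ge8/b$, where $h_0=-g_0'$. For $g=\rho(x)g_0$ and $\psi=0$ we thus have $R\ge4h_0g_0f\,(\rho^2-b|\nabla\rho|^2/8)$. So, for any flow and any period,
$$
c^*\ge\frac{c_0\big\langle\sqrt{\rho^2-b|\nabla\rho|^2/8}\,\big\rangle+\av{\alpha\rho}}{\av\rho}
$$
for every periodic $\rho\in C^1$ with $\rho>0$ and $b|\nabla\rho|^2\le8\rho^2$.

\medskip\noindent
{\it Dependence on the amplitude.} Let $B=A\alpha(x)\beta$, with smooth coefficients and concave $F$. The set $\mathcal D$ does not depend on $A$, and $I=X+AY$, where $X\ge0$ and $Y$ do not depend on $A$. By Theorem 1, $c^*(A)$ is convex and $c^*(A)/A$ is nonincreasing for $A>0$.

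Suppose also that $\beta$ and $F$ do not depend on $x$, and that $\av\alpha=0$. The pairs $(g(v),0)$ have $Y=0$, and the supremum of $X$ over them is the minimal planar speed. Hence $c^*(A)\ge c^*(0)$, and by convexity $c^*$ is nondecreasing for $A\ge0$. These properties were known for the semilinear KPP equation, through the eigenvalue formula \cite{Be}. Here they hold for pushed fronts as well.

\section{Conclusion}

The minimal speed for (\ref{pde}) is the supremum of an explicit ratio of integrals when $F$ is concave, and for non-concave $F$ in thin cylinders. One formula covers all directions and both pushed and pulled fronts, and its proof needs no information on the decay of the front.

Theorem 2 shows that the formula does not extend to all coefficients, although the lower bound does. That counterexample uses nonlinear convection. We have not decided whether equality holds for $v_t+\alpha(x)v_y=\Delta v+f(v)$ with every monostable $f$ in cylinders of every width. Nor have we studied when the supremum is attained.

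\end{document}
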